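# A universal limit law and exact almost sure envelopes for the maximum of a heavy-tailed branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximum of a supercritical branching random walk, centred and scaled, converges to a randomly shifted Gumbel law for a class of step distributions ranging from lognormal-type tails to tails arbitrarily close to exponential. The offspring law needs only a finite mean, and the step law need not be subexponential. For stretched exponential tails of any index, and for tails such as $e^{-x/\log x}$, we also obtain an explicit centring and the exact almost sure upper and lower envelopes, under the $L\log L$ condition.

## 1. Introduction

### 1.1 The model

The process starts with one particle at $0$. Particles reproduce as in a Galton–Watson process $(Z_n)$ with mean $m\in(1,\infty)$. Each particle $v$ is displaced from its parent by a step $X_v$. The steps are independent copies of a real random variable $X$, independent of the tree.

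Write $S_v$ for the position of $v$, and $M_n=\max_{|v|=n}S_v$, with $\max\emptyset=-\infty$. Let $\mathcal F_n$ be generated by the first $n$ generations, let $(S_n)$ be the random walk with step $X$, and put $\bar F(x)=P(X>x)$.

By the Seneta–Heyde theorem [8, Section I.10], there are constants $c_n$ with $c_{n+1}/c_n\to m$ such that $Z_n/c_n\to W$ a.s., where $W$ is finite and is positive exactly on survival. If $E Z_1\log^+Z_1<\infty$ (the $L\log L$ condition), we take $c_n=m^n$, and then $EW=1$. Put
$$\rho=\sum_{i\ge0}m^{-i}P(Z_i>0).$$

### 1.2 Previous results

Convergence in law of the maximum is due to Aïdékon [6] for light tails and to Durrett [5] for regularly varying tails. Between these regimes, Gantert [4] found the first-order growth for semiexponential tails. The best finer results I know are the following. All assume $L\log L$.

* **Dyszewski, Gantert and Höfelsauer [1]** treat $\bar F(x)\sim Ae^{-\lambda x^r}$, $0<r<1$, with conditions on the left tail that make all moments finite.
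  * For $r\le2/3$ they prove convergence in law.
  * For $r>2/3$ they prove an almost sure expansion with error $o(n^{2-1/r})$.
  * They find the exact upper and lower envelopes for $r<2/3$. For $r=2/3$ they find the leading order of the upper envelope and bound the lower fluctuations by $O(\sqrt{n\log n})$.
* **Dyszewski and Gantert [2]** prove convergence in law of the maximum and of the extremal process when $\bar F\sim Ae^{-R}$, with $R$ smooth and $R'$ regularly varying of index $r-1$, $0<r<1$. They assume $E|X|^k<\infty$ for $k\le\lfloor(2-r)/(1-r)\rfloor$. Their centring uses that many cumulants, a number that diverges as $r\uparrow1$.
* **Bhattacharya, Dyszewski, Gantert and Palmowski [3]** prove the corresponding result for a class of lognormal-type tails ($r=0$).

### 1.3 New results

Our first hypothesis says that $X$ is in the Gumbel domain of attraction, with a mildly regular auxiliary function that increases to infinity.

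**(G)** $\bar F>0$, and there is a continuous nondecreasing $a:[0,\infty)\to(0,\infty)$ with $a(x)\to\infty$ such that
$$\bar F(x+ta(x))/\bar F(x)\to e^{-t}\qquad(x\to\infty,\ t\in\mathbb R).$$
Moreover, $a(y)/a(x)\to1$ whenever $x\to\infty$ and $y/x\to1$.

Let $R(x)=\int_0^x dy/a(y)$. Choose $d_n$ with $c_n\bar F(d_n)\to1$; a quantile of $X$ will do.

**(L)** At least one of the following holds.

* (L1) $P(S_{n-1}<-\varepsilon d_n)\to0$ for every $\varepsilon>0$. This is automatic if $EX^-<\infty$, since $d_n/n\to\infty$.
* (L2) $\liminf_{x\to\infty}xR'(x)/R(x)>0$. This puts no condition on the left tail.

**Theorem 1.** *Assume $1<m<\infty$, (G) and (L). Put $a_n=a(d_n)$ and $b_n=\inf\{x:P(M_n\le x)\ge Ee^{-W}\}$. Then $b_n\sim d_n$, and for every $x\in\mathbb R$ and every event $\mathcal A$,*
$$P\big(\mathcal A\cap\{M_n\le b_n+a_nx\}\big)\to E\big[\mathbf 1_{\mathcal A}\exp(-We^{-x})\big].$$

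This goes beyond the earlier limit laws for the maximum in four ways.

1. The $L\log L$ condition is removed.
2. The tails in [1, 2] satisfy (G) and (L2), so all their moment and left-tail assumptions are removed. Lognormal steps are also covered.
3. The boundary index $r=1$ is included. Examples are $e^{-x/\log x}$ and $e^{-x/\log\log x}$. In the first, $M_n$ is of order $n\log n$ with fluctuations of order $\log n$.
4. The step law may violate the one-big-jump principle. For example, take $\bar F=e^{-R}$, where $a$ is constant on $[x_k,y_k]$ and doubles linearly on $[y_k,2y_k]$, with $x_{k+1}=2y_k$. If $y_k$ grows fast enough, then (G) and (L1) hold, but $P(S_2>y_k)/\bar F(y_k)\ge(y_k-2x_k)e^{-R(x_k)}/a(x_k)\to\infty$.

The centring in Theorem 1 is a quantile. Under a smoother hypothesis we identify it and determine the almost sure behaviour.

**(S)** $L\log L$ holds, $E|X|<\infty$, and $\bar F\sim e^{-R}$ for a $C^2$ function $R$. With $G(x)=R(x)-xR'(x)$, for some constant $C$ and all large $x$,
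$$R(x)\le CxR'(x),\qquad 0\le-x^2R''(x)\le CG(x),\qquad R'(x)\le C(\log\log x)^{-3}.$$
Moreover, $G(x)/\log x\to\infty$.

The tail conditions hold for $Ax^be^{-\lambda x^r}$ with $0<r<1$, and for $e^{-x/(\log x)^\gamma}$ with $\gamma>0$.

Under (S), define $d_n$ by $R(d_n)=n\log m$, and put
$$K_n(\tau)=\log E[e^{\tau X};X\le d_n/2].$$
Let $y_n\in[d_n/2,d_n]$ and $\theta_n=R'(y_n)$ solve
$$R(y_n)+n\big(\theta_nK_n'(\theta_n)-K_n(\theta_n)\big)=n\log m.\tag{1}$$
A solution exists for large $n$ (Section 5.1), and any solution may be used. Set
$$B_n=y_n+nK_n'(\theta_n),\qquad Y_n=\theta_n(M_n-B_n).$$

**Theorem 2.** *Assume (S).*

*(a) For every $x$, $P(Y_n\le x)\to E\exp(-\rho We^{-x})$.*

*(b) For every real sequence $\psi(n)$, almost surely on survival,*
$$\limsup_n\,(Y_n-\psi(n))=\begin{cases}-\infty&\text{if }\sum_n e^{-\psi(n)}<\infty,\\+\infty&\text{otherwise.}\end{cases}$$

*(c) Almost surely on survival, $\liminf_n\,(Y_n+\log\log n)=\log(\rho W)$.*

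In the setting of [1] this gives the following.

**Corollary 3.** *Assume $L\log L$, $EX=0$, $EX^2=1$ and $\bar F(x)\sim Ae^{-\lambda x^r}$ with $0<r<1$. Put $\alpha=(\log m/\lambda)^{1/r}$ and $\sigma=\alpha^{1-r}/(\lambda r)$. Then $\theta_n^{-1}\sim\sigma n^{1/r-1}$ and*
$$B_n=\alpha n^{1/r}+(\log A+o(1))\,\sigma n^{1/r-1}+\frac{1+o(1)}{2\sigma}\,n^{2-1/r}.$$
*Almost surely on survival, $M_n=B_n+O(n^{1/r-1}\log n)$. If $r=2/3$, then almost surely on survival*
$$\liminf_n\frac{M_n-\alpha n^{3/2}+\sigma\sqrt n\log\log n}{\sqrt n}=\sigma\log(A\rho W)+\frac1{2\sigma}.$$

Thus Theorem 2 contains the main theorem of [1]. For $r>2/3$ it reduces the almost sure error from $o(n^{2-1/r})$ to its true order. It also determines the lower envelope at $r=2/3$, which [1] left open. We consider only the maximum, not the extremal process.

**Method.** Theorem 1 uses no precise large deviation estimates. We propagate bounds on $P(M_n>x+t)/P(M_n>x)$ through the recursion for the law of $M_n$. The idea of a ratio bound that depends on the level of the tail comes from the tightness proof of Bramson and Zeitouni [7]. Proposition 7 below gives such a bound with the asymptotically exact rate.

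For Theorem 2, we follow [1] in sorting particles by their number of big steps and in using sparse subsequences. Equation (1) is a version of the saddle-point centring of [2].

## 2. Preliminaries

Let $u_j(x)=P(M_j>x)$ and $Q(p)=1-E(1-p)^{Z_1}$. The function $Q$ is increasing and concave, with $Q(0)=0$ and $Q'(0)=m$. Conditioning on the first generation gives
$$u_0=\mathbf 1_{(-\infty,0)},\qquad u_{j+1}(x)=Q\big(Eu_j(x-X)\big).\tag{2}$$

In Sections 2–4 we assume (G) and (L). By monotonicity, the convergence in (G) is locally uniform in $t$.

We have $a(x)=o(x)$. Indeed, if $a(x)\ge\delta x$ along a sequence, then the ratio in (G) with $t=-2/\delta$ would be unbounded. Along $x_{k+1}=x_k+a(x_k)$, the increments of both $R$ and $-\log\bar F$ tend to $1$. Also, $R$ is concave and $R(x)=o(x)$. Hence
$$-\log\bar F\sim R,\qquad R(d_n)\sim n\log m,\qquad d_n/n\to\infty.$$

**Lemma 4.** *Fix $\eta\in(0,1)$. If $H\to\infty$ and $\beta=(1-\eta)R(H)/H$, then $E[e^{\beta X};X\le H]\to1$.*

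*Proof.* We have $\beta\to0$. By concavity, $e^{\beta X}\mathbf 1_{X\le H}\le e^{(1-\eta)R(X^+)}$, which is integrable. Apply dominated convergence. ∎

Put $D_n=d_n+\sqrt{a_nd_n}$. Then $D_n\sim d_n$ and $c_n\bar F(D_n)\to0$. Since $(Z_1+\dots+Z_n)/c_n$ is a.s. bounded,
$$P(X_v>D_n\text{ for some }|v|\le n)\to0.\tag{3}$$

**Lemma 5.** *Conditionally on survival, $M_n/d_n\to1$ in probability.*

*Proof.* Fix $\varepsilon\in(0,1)$. Apply Lemma 4 with $H=D_n$ and $(1-\eta)(1+\varepsilon)>1$. With (3) and Markov's inequality, this gives
$$P(M_n>(1+\varepsilon)d_n)\le o(1)+(m+o(1))^ne^{-\beta(1+\varepsilon)d_n}\to0.$$

For the lower bound, first assume (L1). Since $c_n\bar F((1-\varepsilon)d_n)\to\infty$, the largest step in generation $n$ exceeds $(1-\varepsilon)d_n$ with probability tending to one on survival. Given the tree and the steps of generation $n$, the position of the parent of that particle has the law of $S_{n-1}$. So (L1) gives the lower bound.

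Now assume (L2). Then $R((1-\varepsilon)d_n)\le(1-c)n\log m$ for some $c>0$ and all large $n$. Delete every particle whose step is below $-T$, together with its descendants. As $T\to\infty$, the mean $m_T$ and the survival probability of the remaining Galton–Watson process tend to those of the original.

Take $T$ so large that $\log m_T>(1-c)\log m$. On its survival event, the remaining process has $m_T^{n+o(n)}$ particles in generation $n-1$. With probability tending to one, one of them has a child whose step exceeds $(1-\varepsilon)d_n$. That child lies above $(1-\varepsilon)d_n-Tn$. Let $n\to\infty$ and then $T\to\infty$. ∎

## 3. Two ratio bounds

The first bound says that the tail of $M_n$ does not decay faster than at rate $1/a_n$.

**Lemma 6.** *If $t>0$ and $x_n\sim d_n$, then uniformly in $j\le n$,*
$$u_j(x_n+ta_n)\ge e^{-t}u_j(x_n)-o(1).$$

*Proof.* Fix $\varepsilon>0$, and put $s=ta_n$ and $\mu=e^{-(1+2\varepsilon)t}$. Choose $H<d_n$ with $a(H)=a_n/(1+\varepsilon)$. Then $H\to\infty$. For large $n$, (G) gives $\bar F(y+s)\ge\mu\bar F(y)$ for all $y\ge H$. Taking $X$ independent of $M_j$ and conditioning on $M_j$, we obtain
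$$P(X>H,\ X+M_j>x+s)\ge\mu P(X>H,\ X+M_j>x)\qquad(x\in\mathbb R).$$
By concavity, $\mu Q(p)-Q(p')\le Q(\mu p)-Q(p')\le m(\mu p-p')^+$. Induction using (2) now yields, for all $j$ and $x$,
$$\mu u_j(x)-u_j(x+s)\le m^jP(S_j>x,\text{ all }j\text{ steps are}\le H).\tag{4}$$

Let $\beta_0=R(H)/H$, so that $\beta_0\ge1/a(H)=(1+\varepsilon)/a_n$. By the last condition in (G), there is $\delta>0$ such that, for large $n$, $1/a(y)\le(1+\varepsilon/2)/a_n$ whenever $y\ge(1-\delta)d_n$. In particular, $H<(1-\delta)d_n$. Therefore
$$\beta_0d_n-R(d_n)=\int_H^{d_n}\Big(\beta_0-\frac1{a(y)}\Big)dy\ge c\beta_0d_n$$
for some $c\in(0,1)$ independent of $n$.

Take $\beta=(1-c/2)\beta_0$. By Lemma 4, the right side of (4) at $x=x_n$ is at most
$$(m+o(1))^n\exp\Big(-\frac{1-c/2}{1-c}(1+o(1))\,n\log m\Big),$$
which tends to $0$. Finally let $\varepsilon\downarrow0$. ∎

The matching upper bound is the main step. It is uniform in time and in the step law.

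**Proposition 7.** *Fix the offspring law and $\varepsilon\in(0,1/2)$. There are $\eta>0$ and a continuous nondecreasing function $\omega$ on $[0,\infty)$, with $\omega(0)=0$, having the following property. Suppose a step variable $\xi$ satisfies*
$$P(\xi\ge0)\ge\tfrac12,\qquad P(|\xi|>\eta)\le\eta,$$
$$P(\xi>y+t)\le(e^{-t}+\varepsilon/2)P(\xi>y)\qquad(y\ge0,\ 0\le t\le1).\tag{5}$$
*Then the branching random walk with step $\xi$ satisfies, for all $j\ge0$, $x\in\mathbb R$ and $t\in[0,1]$,*
$$u_j(x+t)\le\big(e^{-t}+\varepsilon+\omega(u_j(x))\big)u_j(x).\tag{6}$$

*Proof.* **Construction of $\omega$.** Choose $\gamma>1$ and $p_0>0$ such that $Q(p)\ge\gamma^2p$ for $p\le p_0$. Put $\delta=\varepsilon/4$ and $\zeta=(\log\gamma)/(2\gamma^2)$.

The function $Q(p)/p$ decreases from $m$ to $Q(1)>0$ on $(0,1]$. Let $\nu$ be the finite nonzero measure $-Q(1)^{-1}d(Q(p)/p)$ on $(0,1]$. Then
$$Q(vp)\le\big(v+\nu[p/e,p]\big)Q(p)\qquad(1/e\le v\le1).\tag{7}$$
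Define
$$k(p)=C_1\int\min(p/z,z/p)^\delta\,\nu(dz),\qquad\omega(p)=\int_0^pk(z)\frac{dz}z.$$
The last integral is finite by Fubini's theorem. Choose $C_1$ so large that
$$\omega(Q(p_0))\ge1,\qquad\nu[p/e,p]\le\zeta k(p)\quad(0<p\le1).\tag{8}$$
For $z\ge p$ we have $(p/z)^\delta\le k(z)/k(p)\le(z/p)^\delta$. It follows that
$$\omega(\gamma^2p)\ge\omega(\gamma p)+2\zeta k(p),\qquad\omega(z)\le\omega(p)+\delta^{-1}k(p)(z/p)^\delta\quad(z\ge0).\tag{9}$$
We require $2\eta\le\varepsilon$ and $e^{2\eta}/(1-\eta)\le\gamma$. One further smallness condition on $\eta$ is imposed in Step 3.

**The induction.** For $j=0$, (6) holds because $\omega(1)\ge1$. Assume (6) for $j$, and fix $x$ and $t$. Put
$$U(y)=u_j(x-y),\qquad Y=U(\xi),\qquad p=EY,\qquad\mu=e^{-t}+\varepsilon.$$
The function $U$ is nondecreasing and left-continuous, and $u_{j+1}(x)=Q(p)$.

The inequality for $j+1$ is trivial if $p=0$, if $p>p_0$, or if $t<\varepsilon$. Excluding these cases, we shall prove
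$$EU(\xi-t)\le\big(\mu+\omega(\gamma p)+\zeta k(p)\big)p.\tag{10}$$
This suffices. Indeed, apply (7) with $v$ equal to the minimum of $1$ and the factor in (10). By (8) and (9),
$$u_{j+1}(x+t)\le\big(\mu+\omega(\gamma p)+2\zeta k(p)\big)Q(p)\le\big(\mu+\omega(Q(p))\big)Q(p).$$

*Step 1: small steps.* We claim that
$$U(y-t)\le(\mu+\omega(\gamma p))U(y)\qquad(y\le\eta).$$
If $U(y)\le\gamma p$, this follows from (6). Otherwise, since $U(-\eta)\le p/(1-\eta)$, we have $U(y)>e^{2\eta}U(-\eta)$, and so $|y|\le\eta$. Apply (6) at the point $x+\eta$ with shift $t-y-\eta\in[t-2\eta,t]$. This gives
$$U(y-t)\le e^{2\eta}(\mu+\omega(\gamma p))U(-\eta),$$
and the claim follows.

For $y>\eta$ use (6) and (9). Altogether,
$$U(\xi-t)\le(\mu+\omega(\gamma p))Y+\delta^{-1}k(p)\,p\,(Y/p)^{1+\delta}\mathbf 1_{\xi>\eta}.\tag{11}$$

*Step 2: large values of $Y$.* Let $g(z)=E(Y-z)^+$, and define
$$L=\min\{z\ge2p:\ zP(Y>z)\le(\varepsilon/2)g(z)\}.$$
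The set is nonempty because $Y\le1$, and the minimum is attained by right-continuity.

Since $U(0)\le2p$, each nonempty set $\{U>z\}$ with $z\ge L$ is a half-line $(y,\infty)$ with $y\ge0$. Integrating (5) over these level sets gives
$$E(U(\xi-t)-L)^+\le(\mu-\varepsilon/2)g(L).$$
Consequently,
$$\begin{aligned}EU(\xi-t)&\le E[U(\xi-t);Y\le L]+LP(Y>L)+(\mu-\varepsilon/2)g(L)\\&\le E[U(\xi-t);Y\le L]+\mu g(L).\end{aligned}$$
Put $Y'=(Y/p)\mathbf 1_{Y\le L}$. By (11) and the inequality $E[Y;Y\le L]+g(L)\le p$, the bound (10) will follow from
$$E[(Y')^{1+\delta};\xi>\eta]\le\delta\zeta.\tag{12}$$

*Step 3: a reverse Hölder estimate.* This step is in the spirit of Gehring's lemma. By the minimality of $L$, for almost every $z\in[2p,L]$,
$$g'(z)=-P(Y>z)\le-\frac{\varepsilon}{2z}g(z).$$
Hence $g(z)\le p\,(z/2p)^{-\varepsilon/2}$ on that interval. For $4\le w\le L/p$ we get
$$P(Y'>w)\le\frac{g(wp/2)}{wp/2}\le4w^{-1-\varepsilon/2},$$
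and for $w>L/p$ this probability is zero.

Thus $E(Y')^{1+3\varepsilon/8}$ is bounded by a constant depending only on $\varepsilon$. Since $P(\xi>\eta)\le\eta$, Hölder's inequality gives (12) once $\eta$ is small in terms of $\varepsilon$ and $\gamma$. ∎

## 4. Proof of Theorem 1

The number $Ee^{-W}$ lies strictly between the extinction probability and $1$. So Lemma 5 gives $b_n\sim d_n$.

Adding a constant to $X$ shifts $M_n$ and $b_n$ equally, and preserves the hypotheses with the same $a$ and $d_n$. We may therefore assume $P(X\ge0)\ge1/2$.

Fix $\varepsilon\in(0,1/2)$. We check that $\xi=\min(X,D_n)/a_n$ satisfies the hypotheses of Proposition 7 for large $n$. Only (5) needs an argument. It suffices to show
$$\bar F(y+ta_n)\le(e^{-t}+\varepsilon/2)\bar F(y)\qquad(0\le y\le D_n,\ \varepsilon/2\le t\le1).$$
For $y$ above a large constant $y_0$, this follows from (G), because $a(y)\le a(D_n)\sim a_n$. For $y\le y_0$, the ratio is at most $\bar F(\varepsilon a_n/2)/\bar F(y_0)$, which tends to $0$.

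Take any subsequence. By Helly's theorem, it has a further subsequence along which
$$u_{n-k}(b_n+a_nx)\to g_k(x)\qquad\text{for all }k\ge0,\ x\in\mathbb R.$$
Lemma 6, Proposition 7 and (3) give, for every $\varepsilon\in(0,1/2)$ and $t\in[0,1]$,
$$e^{-t}g_k(x)\le g_k(x+t)\le\big(e^{-t}+\varepsilon+\omega_\varepsilon(g_k(x))\big)g_k(x).\tag{13}$$
The left inequality and monotonicity show that $g_k$ is continuous. The definition of $b_n$ then gives $1-g_0(0)=Ee^{-W}$.

For fixed $k$, since $a_n\to\infty$,
$$P(M_n\le b_n+a_nx\mid\mathcal F_k)=\prod_{|v|=k}\big(1-u_{n-k}(b_n+a_nx-S_v)\big)\to(1-g_k(x))^{Z_k}\quad\text{a.s.}\tag{14}$$
In particular, $E(1-g_k(0))^{Z_k}=Ee^{-W}$ for every $k$.

If $z\in[0,\infty]$ is a limit point of $-c_k\log(1-g_k(0))$, it follows that $Ee^{-zW}=Ee^{-W}$, with the convention $\infty\cdot0=0$. So $z=1$, and $c_kg_k(0)\to1$.

The left inequality in (13) and monotonicity now give $g_k(x)\to0$ for every $x$. Then (13) gives $g_k(x+t)/g_k(x)\to e^{-t}$. Thus $c_kg_k(x)\to e^{-x}$, and
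$$(1-g_k(x))^{Z_k}\to\exp(-We^{-x})\quad\text{a.s.}$$

Together with (14), this proves the assertion along the chosen subsequence for $\mathcal A\in\bigcup_k\mathcal F_k$, and by approximation for all $\mathcal A$. The limit does not depend on the subsequence, so the theorem follows. ∎

## 5. Proof of Theorem 2

Assume (S). Throughout, $n$ is large. We write $h=d_n/2$, $y=y_n$, $\theta=\theta_n$ and $K=K_n(\theta)$. A step is *big* if it exceeds $h$. A particle is *clean* if no step on its ancestral line, including its own, is big.

### 5.1 The tilted law

Since $G$ is eventually positive, we may change $R$ on a bounded interval so that it is $C^1$, increasing and concave on $[0,\infty)$, with $R(0)=0$. Then $0\le G\le R$.

For large $x$, (S) gives
$$(\log R)'\ge\frac1{Cx},\qquad\frac{|R''|}{R'}\le\frac{C^2}x,\qquad0\le\frac{G'}G\le\frac Cx.$$
In particular, $n\ll d_n\le n^{O(1)}$. Also, $R(x')\sim R(x)$ implies $x'\sim x$, which in turn implies $R'(x')\sim R'(x)$.

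For $\kappa\in(0,1]$, put $\Xi=\exp(R(X^+)-\kappa G(X^+))$. Then $E[(X^+)^k\Xi]<\infty$ for every $k\ge0$. This is because $P(R(X^+)>z)=O(e^{-z})$, while $x^ke^{-\kappa G(x)}\le R(x)^{-2}$ for large $x$.

Under $P_\tau$, let the steps of the random walk have law $e^{\tau x-K_n(\tau)}\mathbf 1_{x\le h}P(X\in dx)$. If $0<\tau_n\to0$ and $e^{\tau_nX}\mathbf 1_{X\le h}\le\Xi$, then dominated convergence gives
$$K_n(\tau_n)\to0,\qquad E_{\tau_n}|\tau_nX|^k\to0\quad(k\ge1).\tag{15}$$
On $\{X<0\}$ we used that $|u|^ke^u$ is bounded for $u<0$.

If $\tau=R'(y')$ with $y'\in[h,d_n]$, then $\tau x\le R(x)-G(x)$ on $[0,h]$, so (15) applies. Also, $\tau K_n'(\tau)-K_n(\tau)\ge-K_n(0)\ge0$ by convexity. Thus the second term in (1) is nonnegative and uniformly $o(n)$.

By the intermediate value theorem, (1) has a solution. Every solution satisfies $y\sim d_n$ and $\theta y\asymp n$. Put $G_n=G(y)$, so that $\log n\ll G_n=O(n)$. Equation (1) can be written as
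$$m^ne^{nK-\theta B_n}=e^{G_n}.\tag{16}$$

The concave function $\Gamma(x)=R(x)-\theta x$ has its maximum $G_n$ at $y$, and $\Gamma\ge G$ on $[0,y]$. Since $G\asymp G_n$ on $[y/2,3y/2]$, we can fix $\kappa\in(0,1/8]$ with
$$\frac{R(h)}h-\frac{R(y)}y=\int_h^y\frac{G(x)}{x^2}\,dx\ge\frac{4\kappa G_n}y.$$
As $R(x)/x$ is nonincreasing,
$$\Gamma(x)\ge(1+4\kappa)G_nx/y\qquad(0\le x\le h).\tag{17}$$
Taylor's formula and concavity give, for a constant $C_0\ge3$,
$$\Gamma(y-sy)\ge G_n(1-C_0s^2)\quad(|s|\le\tfrac12),\qquad\Gamma(y-sy)\ge G_n(1-s)\quad(0\le s\le1).\tag{18}$$

Put $\theta^+=\theta+(1+2\kappa)G_n/y$, which is $O(\theta)$. By (17), on $[0,h]$,
$$\theta^+x\le R(x)-\kappa\Gamma(x)\le R(x)-\kappa G(x).$$
So (15) holds uniformly on $[\theta/2,\theta^+]$, and $K_n''=o(\theta^{-2})$ there. Whenever $\tau=\theta+lG_n/y$ lies in this interval,
$$0\le n\big(K_n(\tau)-K-(\tau-\theta)K_n'(\theta)\big)\le o(1)\,l^2G_n,\tag{19}$$
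uniformly in $l$.

Finally, under $P_\theta$ the variable $\theta X-K$ has mean $o(1)$ and bounded moments of every order. The Marcinkiewicz–Zygmund and Markov inequalities give, for every $k$,
$$P_\theta\big(\theta S_j-jK>\tfrac j2\log m+t\big)\le C_k(j+t)^{-k}\qquad(j\ge1,\ t\ge0).\tag{20}$$

### 5.2 The additive martingale

Define
$$W_{n,k}=m^{-k}\sum_{|v|=k,\ v\text{ clean}}e^{\theta S_v-kK}.$$
It has mean one.

**Lemma 8.** *If $n/2\le k_n\le n$, then $\liminf_nW_{n,k_n}\ge W$ a.s., and $W_{n,k_n}\to W$ in $L^1$.*

*Proof.* We first show that the family $(W_{n,k})$ is uniformly integrable, using the spine construction of Lyons [9]. Under the measure $\hat P$ with density $W_{n,k}$, there is a distinguished line of descent. Its offspring numbers $\hat L_j$ are i.i.d. and size-biased, and its positions $S_j$ form a $P_\theta$-walk. All other particles behave as under $P$. Hence
$$\hat E[W_{n,k}\mid(S_j,\hat L_j)_j]\le\sum_{j\le k}\hat L_jm^{-j}e^{\theta S_j-jK}.$$
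By $L\log L$, $\sum_j\hat L_jm^{-j/2}<\infty$ a.s. By (20), $\sup_jm^{-j/2}e^{\theta S_j-jK}$ is tight, uniformly in $n$. Therefore
$$E[W_{n,k};W_{n,k}>T]=\hat P(W_{n,k}>T)\to0\qquad(T\to\infty),$$
uniformly in $n$ and $k$. Given $\varepsilon\in(0,1)$, fix $T$ such that $E\min(W_{n,k},T)\ge1-\varepsilon$ for all $k$ and all large $n$.

Let $\ell=\lceil2\log\log n/\log m\rceil$. By (S), $\theta\ell^3=O(1)$. Also $|e^K-1|\le\theta E[|X|\Xi]+\bar F(h)=O(\theta)$, so $\ell K\to0$.

Let $\|v\|$ be the sum of the absolute values of the steps leading to $v$. The variable $V_j=m^{-j}\sum_{|v|=j}\|v\|$ has mean $jE|X|$, so $V_j=o(j^3)$ a.s. Consequently, almost surely, all but $o(m^\ell)$ particles of generation $\ell$ satisfy $\theta\|v\|\le\varepsilon$. These particles are clean. Summing over them,
$$W_{n,k_n}\ge e^{-\varepsilon-\ell K}m^{-\ell}\sum_v\min(W^{(v)},T),$$
where, given $\mathcal F_\ell$, the $W^{(v)}$ are independent copies of $W_{n,k_n-\ell}$.

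Almost surely, $Z_\ell\le m^\ell\sqrt{\log n}$ for large $n$. On that event, Hoeffding's inequality shows that the last sum falls $\varepsilon m^\ell$ below its conditional mean with conditional probability at most $\exp(-c(\log n)^{3/2})$. This is summable. Hence
$$\liminf_nW_{n,k_n}\ge e^{-\varepsilon}\big((1-\varepsilon)W-\varepsilon\big)\quad\text{a.s.}$$
Let $\varepsilon\downarrow0$. Since the means are equal, $E|W-W_{n,k_n}|=2E(W-W_{n,k_n})^+\to0$. ∎

### 5.3 Negligible particles

Put $D=d_n+4\theta^{-1}\log n$ and $x_-=B_n-4\theta^{-1}\log n$. Note that $D\sim y$. Let $\mathcal E_n$ be the event that at least one of the following occurs.

1. Some step in the first $n$ generations exceeds $D$.
2. Some clean particle of generation at most $n$ lies above $x_-$.
3. Some particle of generation $n$ lies above $x_-$, and its ancestral line has at least two big steps and no step exceeding $D$.

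**Lemma 9.** $\sum_nP(\mathcal E_n)<\infty$.

*Proof.* The first event has probability $O(m^n\bar F(D))=O(n^{-3})$.

By (16) and (19), the second has probability at most
$$\sum_{j\le n}m^je^{jK_n(\theta^+)-\theta^+x_-}\le\exp\big(G_n-(\theta^+-\theta)y+o(G_n)\big)=e^{-(2\kappa+o(1))G_n}.$$

For the third, concavity, (17) and (18) give $\Gamma\ge(\frac12+2\kappa)G_n$ on $[h,D]$. Cutting $[h,D]$ into $O(n)$ intervals of length at most $1/\theta$ yields
$$J:=E[e^{\theta X};h<X\le D]\le O(n)\,e^{-(1/2+2\kappa)G_n}.$$
By (16), the probability of the third event is at most
$$m^ne^{-\theta x_-}\sum_{l\ge2}\binom nlJ^le^{(n-l)K}\le n^{O(1)}e^{-4\kappa G_n}.$$
All three bounds are summable, because $G_n\gg\log n$. ∎

### 5.4 Conditional estimates

Put $\rho_I=\sum_{i<I}m^{-i}P(Z_i>0)$.

**Lemma 10.** *Fix $I\ge1$ and $\varepsilon>0$. Almost surely, for all large $n$ and all $|z|\le3\log n$,*
$$P(Y_n\le z\mid\mathcal F_{n-I})\le\exp\big(-(1-\varepsilon)\rho_IWe^{-z}\big).$$

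*Proof.* For $w,t>0$,
$$P(X+M_j>w)\ge P(|X|\le t)\,u_j(w+t)+P(|M_j|\le t)\,\bar F(w+t).$$
Let $\alpha_j=\liminf_{w\to\infty}u_j(w)/\bar F(w)$. Since $\bar F(w+t)\sim\bar F(w)$, the last inequality and (2) give $\alpha_{j+1}\ge m(\alpha_j+P(Z_j>0))$. Hence $\alpha_I\ge m^I\rho_I$. As $R(w)\le G_n+\theta w$, it follows that
$$u_I(w)\ge(1-o(1))\,m^I\rho_Ie^{-G_n-\theta w}\qquad(w\to\infty).$$

Put $x=B_n+z/\theta$. Outside $\mathcal E_n$, every clean $v$ of generation $n-I$ has $x-S_v\ge\theta^{-1}\log n$. By (16),
$$\sum_{|v|=n-I}u_I(x-S_v)\ge(1-o(1))\,\rho_Ie^{-z}W_{n,n-I}.$$
The conditional probability equals $\prod_{|v|=n-I}(1-u_I(x-S_v))$. Lemmas 8 and 9 finish the proof. ∎

**Lemma 11.** *Fix $\delta\in(0,1)$, put $I_n=\lceil n^\delta\rceil$, and let $|z_n|\le3\log n$. There are $\mathcal F_n$-measurable nonnegative integer variables $N_n$ such that:*

*(i) $\sum_nP(Y_n>z_n,\ N_n=0)<\infty$;*

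*(ii) $EN_n=O(e^{-z_n})$;*

*(iii) $P(N_n=0\mid\mathcal F_{n-I_n})\ge\exp(-(\rho W+\eta_n)e^{-z_n})$, where $\eta_n\to0$ in probability.*

*Proof.* Put $x=B_n+z_n/\theta$. For $0\le i<n$, let $N_{n,i}$ count the particles $v$ of generation $n-i$ with the following three properties:

* the parent of $v$ is clean;
* $h<X_v\le D$;
* some descendant of $v$ in generation $n$ ($v$ itself if $i=0$) lies above $x$ and is reached from $v$ without further big steps.

Outside $\mathcal E_n$, the event $Y_n>z_n$ forces $N_{n,i}\ge1$ for some $i$. Set $N_n=\sum_{i<I_n}N_{n,i}$.

*Step 1: the big step.* Define
$$\Delta(s)=G_n\min(|s|,C_0s^2)\,\mathbf 1_{s>1-D/y}.$$
Uniformly in $w\in\mathbb R$,
$$P(h<X\le D,\ X>w)\le(1+o(1))\exp\big(-G_n-\theta w+\Delta(1-w/y)\big).\tag{21}$$
For $w\ge D$ the left side vanishes. For $h\le w<D$ use (18). For $w<h$, use $R(h)\ge(\theta+G_n/y)w$ and note that $s=1-w/y>1/3$, so that $\Delta(s)=G_ns$.

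*Step 2: the correction $\Delta$ is negligible.* Let
$$s=1-\frac{x-S_{n-1}}y=\frac{S_{n-1}-nK_n'(\theta)-z_n/\theta}y,\qquad q=1+\kappa/2.$$
We claim that
$$e_n:=\big(E_\theta(e^{\Delta(s)}-1)^q\big)^{1/q}\to0.\tag{22}$$
For a small fixed $l_0>0$ and all $l\in[-l_0,1+2\kappa]$, (19) gives
$$\log E_\theta e^{lG_ns}\le o(1)\,l^2G_n+O\big(|l|G_n(\log n)/n\big)\le o(1)(l^2G_n+1).$$

Given $t>1-D/y$ with $t\ne0$, choose $l=(1+2\kappa)\operatorname{sgn}(t)\min(1,C_0|t|)$. This value is allowed because $D/y\to1$. It satisfies $lG_nt=(1+2\kappa)\Delta(t)$ and $l^2G_n\le4C_0\Delta(t)$. Chernoff's bound, applied on each side of $0$, yields
$$P_\theta(\Delta(s)>u)\le4e^{-(1+\kappa)u}\qquad(u>0).$$
Moreover, by (15),
$$E_\theta\Delta(s)\le C_0G_nE_\theta s^2=O(n)\,\frac{o(n)+O(\log^2n)}{n^2}\to0.$$
These two facts prove (22).

*Step 3: the steps after the big step.* Let $M_i'$ be the maximum over clean particles of generation $i$, and put $r_i=m^{-i}e^{-iK}Ee^{\theta M_i'}$. For fixed $i$, dominated convergence gives $r_i\to m^{-i}P(Z_i>0)$. A dominating variable is the sum over generation $i$ of the products of the corresponding copies of $\Xi$.

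On the event $e^{\theta M_i'-iK}>m^{i/2}$, bound the maximal term by the sum of all terms exceeding $m^{i/2}$. By (20), for every $k$,
$$r_i\le m^{-i/2}+P_\theta\big(\theta S_i-iK>\tfrac i2\log m\big)\le C_k'(1+i)^{-k}.\tag{23}$$
In particular, $\sum_{i<I_n}r_i\to\rho$.

*Step 4: first moments.* Let $T=S_{n-i-1}+M_i'$, with independent summands. Define a measure $\mu_i$ by
$$\int\Phi\,d\mu_i=m^{-i}e^{-(n-1)K}E\big[e^{\theta T}\Phi(T);\ S_{n-i-1}\text{ has no big step}\big],$$
where $T=-\infty$ contributes zero. The total mass of $\mu_i$ is $r_i$. Replacing the maximal clean particle by the sum over all clean particles shows that $\mu_i$ is dominated by the $P_\theta$-law of $S_{n-1}$.

Apply (21) with $w=x-T$, followed by (16) and Hölder's inequality. This gives
$$\begin{aligned}EN_{n,i}&\le(1+o(1))\,e^{-z_n}\int e^{\Delta(1-(x-t)/y)}\mu_i(dt)\\&\le(1+o(1))\,e^{-z_n}\big(r_i+e_nr_i^{1-1/q}\big).\end{aligned}$$
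By (23), this proves (ii). It also shows that $\sum_{i\ge I_n}EN_{n,i}$ decays faster than any power of $n$. Together with Lemma 9, this proves (i).

For $i<I_n$, do the same computation conditionally on $\mathcal F_{n-I_n}$, writing $e^\Delta=1+(e^\Delta-1)$. We obtain
$$E[N_n\mid\mathcal F_{n-I_n}]\le(1+o(1))\,e^{-z_n}\Big(W_{n,n-I_n}\sum_{i<I_n}r_i+\eta_n'\Big),$$
where $\eta_n'\ge0$ and $E\eta_n'\le e_n\sum_ir_i^{1-1/q}\to0$. By Lemma 8, the expression in parentheses tends to $\rho W$ in probability.

Given $\mathcal F_{n-I_n}$, the subtrees rooted in generation $n-I_n$ contribute to $N_n$ independently. Each contributes with probability $O(m^{I_n}\bar F(h))=o(1)$. Therefore
$$P(N_n=0\mid\mathcal F_{n-I_n})\ge\exp\big(-(1+o(1))E[N_n\mid\mathcal F_{n-I_n}]\big),$$
which proves (iii). ∎

### 5.5 Conclusion

We use Lévy's conditional Borel–Cantelli lemma: if $A_k\in\mathcal G_k$ for a filtration $(\mathcal G_k)$, then almost surely $A_k$ occurs infinitely often if and only if $\sum_kP(A_k\mid\mathcal G_{k-1})=\infty$.

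**Part (a).** For the upper bound, take expectations in Lemma 10, then let $I\to\infty$ and $\varepsilon\downarrow0$. For the lower bound, use Lemma 11(i) and (iii) with $z_n=x$.

**Part (b).** Fix $c>0$. If the series converges, take $z_n=\min(\psi(n)-c,\,2\log n)$. Lemma 11(i) and (ii) give $\sum_nP(Y_n>z_n)<\infty$. So the limsup is at most $-c$.

If the series diverges, take $z_n=\psi(n)^++c$. The sum of $e^{-z_n}$ over those $n$ with $z_n\le2\log n$ still diverges. By Lemma 10 with $I=1$, $\sum_nP(Y_n>z_n\mid\mathcal F_{n-1})=\infty$ a.s. on $\{W>0\}$. So the limsup is at least $c$.

In both cases let $c\to\infty$.

**Part (c).** Fix a rational $w>0$, and put $z_n=\log w-\log\log n$.

On $\{\rho W>w\}$, Lemma 10 gives $\sum_nP(Y_n\le z_n\mid\mathcal F_{n-I})<\infty$ for all sufficiently large $I$. Apply Lévy's lemma along each residue class modulo $I$. It follows that $Y_n>z_n$ eventually, a.s. on this event.

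For the converse, fix a rational $\delta\in(0,1/3)$, and let $\Omega_0=\{\rho W<(1-3\delta)w\}$. Put $n_k=\lfloor k^{1/(1-2\delta)}\rfloor$. For large $k$ we have $n_k-I_{n_k}\ge n_{k-1}$. Hence the events $A_k=\{N_{n_k}=0\}$ are adapted to the filtration given by $\mathcal G_{k-1}=\mathcal F_{n_k-I_{n_k}}$.

Let $\chi_k$ be the indicator of $\Omega_0\cap\{P(A_k\mid\mathcal G_{k-1})<1/k\}$. Since $n_k^{-(1-2\delta)}\ge1/k$, Lemma 11(iii) gives $E\chi_k\to0$. By Fatou's lemma,
$$\liminf_{j\to\infty}\frac1{\log j}\sum_{k\le j}\frac{\chi_k}k=0\quad\text{a.s.}$$
Therefore, a.s. on $\Omega_0$,
$$\sum_kP(A_k\mid\mathcal G_{k-1})\ge\sum_k\frac{1-\chi_k}k=\infty.$$
So $A_k$ occurs infinitely often there. By Lemma 11(i), $Y_n\le z_n$ infinitely often, a.s. on $\Omega_0$.

Letting $w$ and $\delta$ range over the rationals proves (c). ∎

## 6. Proof of Corollary 3

Hypothesis (S) holds with $R(x)=\lambda x^r-\log A$, and
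$$d_n=\alpha n^{1/r}+(\log A+o(1))\,\sigma n^{1/r-1}.$$
Since $E[X^2\Xi]<\infty$, dominated convergence gives $K_n''\to1$ uniformly on $[0,\theta_n]$. Both $K_n(0)$ and $K_n'(0)$ are exponentially small in $n$. Hence $K_n(\theta_n)\sim\theta_n^2/2$ and $K_n'(\theta_n)\sim\theta_n$.

Equation (1) now gives $d_n-y_n\sim n\theta_n/2$. It follows that
$$B_n-d_n\sim n\theta_n/2,\qquad\theta_n^{-1}=\sigma n^{1/r-1}\big(1+O(n^{-c})\big)$$
for some $c>0$. This proves the expansion of $B_n$.

By Theorem 2(b) and (c), $Y_n=O(\log n)$ a.s. on survival, which is the stated error bound. For $r=2/3$ we therefore have
$$\frac{M_n-\alpha n^{3/2}}{\sigma\sqrt n}=Y_n+\log A+\frac1{2\sigma^2}+o(1)$$
a.s. on survival. Theorem 2(c) gives the last assertion. ∎
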